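\documentclass[oneside]{amsart}
\usepackage[letterpaper, total={6.5in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\symp}{\nabla^\perp}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\curl}{curl}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle #1 \rangle}

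\begin{document}

\title{A Sard theorem for three-dimensional ideal hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Sard theorem for the Lagrangian solution map of the three-dimensional Euler equations, although this map is not Fredholm. On the flat torus and in the little H\"older classes, its conjugate points form a set of first category, which in charts is null for every translate of a non-degenerate Gaussian measure. The same holds for the surface quasi-geostrophic equation in the Sobolev classes, and for the Euler equations in the Sobolev classes once at most one vector is discarded from each ray. In all three cases the conjugate vectors contain an open set, and we show that the image of this open set is negligible. It follows that a typical H\"older configuration is reached by at most countably many Euler flows. Each of them is non-degenerate and has its vorticity controlled by its strain along every particle path.
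\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The velocity $u$ and the pressure $p$ of an ideal incompressible fluid obey the Euler equations
\begin{equation}\label{euler}
\partial_t u+\nabla_u u=-\nabla p,\qquad \mathrm{div}\,u=0 .
\end{equation}
Arnold \cite{arnold} observed that the flow of $u$ is a geodesic of the kinetic energy metric on the group of volume-preserving diffeomorphisms. Ebin \& Marsden \cite{EM} showed that the corresponding exponential map, which sends an initial velocity to the configuration of the fluid at time one, is smooth. Its critical points are the \emph{conjugate vectors} and make up the \emph{singular set}. Its critical values are the \emph{conjugate points} and make up the \emph{conjugate locus}. Arnold asked whether conjugate points exist, and Misio{\l}ek \cite{M96} showed that they do.

The conjugate locus is central to the two-point boundary value problem, in which one prescribes the final configuration and looks for the flow, cf. \cite{DHM,KMS}. If the target lies off the conjugate locus, then every flow reaching it is isolated and persists when the target is moved. In finite dimensions Sard's theorem says that almost every target has this property.

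For two-dimensional fluids the picture is similar. Ebin, Misio{\l}ek \& Preston \cite{EMP} proved that the exponential map is Fredholm of index zero, so the conjugate locus is of first category by Smale's theorem \cite{smale}. Lichtenfelz \cite{L} described the regular part of the singular set. Recently Benn, Heslin, Lichtenfelz \& Misio{\l}ek \cite{BHLM} proved that on the flat two-torus the singular set is Gaussian null.

All of these arguments rest on Fredholmness, which fails in three dimensions \cite{EMP}. It also fails for the surface quasi-geostrophic (SQG) equation \cite{BHMP,W}, and it was shown in \cite{BHLM} that in both cases the underlying loss of compactness is essential. Preston \cite{P06,P08} found that conjugate points of three-dimensional flows can fill whole intervals of a geodesic. There is no general principle to fall back on, since Sard's theorem is false for smooth maps which are not Fredholm \cite{kupka}. To our knowledge, no bound on the size of the conjugate locus has been published in either case.

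In this paper we prove that the conjugate locus is nevertheless small. Call a set of configurations \emph{negligible} if it is small in the sense of Section \ref{thin}. Such a set is of first category, and in charts it is null for all translates of a non-degenerate Gaussian measure. On flat tori we show that the conjugate locus is negligible for the three-dimensional Euler equations in the little H\"older classes (Theorem \ref{thmH}) and for SQG in the Sobolev classes (Theorem \ref{thmS}). For the Euler equations in the Sobolev classes we obtain the same conclusion after removing at most one vector from each ray (Theorem \ref{thmE}).

The reason is quite different from the two-dimensional one. Here the singular set has interior points, and the exponential map collapses a whole open set of initial velocities onto a negligible set (Theorem \ref{thmN}). This open set contains every flow in which some fluid element rotates rigidly through more than half a turn. Thus such a flow always ends at an atypical configuration, and near it the two-point problem has no solution for most targets. Conversely, every Euler flow which reaches a typical configuration satisfies
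\[
\int_0^1|\curl u|\,dt\ \le\ 2\pi e\Big(1+3\int_0^1|\Def u|\,dt\Big)
\]
along every particle path, where $\Def u$ is the rate of strain (Corollary \ref{cor}).

The proof combines three ideas from the literature with a probabilistic argument. Shnirelman \cite{S05} showed that the two-dimensional exponential map acts linearly on high frequencies, with coefficients determined by the low ones. We obtain a property of this kind in the non-Fredholm cases by differentiating along translations, a device which goes back to the regularity theorem of \cite{EM}. The symbol of the resulting linear operator solves a system of ordinary differential equations which, for the Euler equations, is a form of Preston's WKB system \cite{P08}. Where this symbol is invertible we use Smale's finite-dimensional reduction. The new step concerns the remaining initial data. A degenerate symbol forces the final configuration to have too little oscillation at some point and in some direction. We construct a small random perturbation which rules this out for all such data in a bounded set at once.

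We do not decide whether the exponential map is surjective. Our theorems reduce one side of this question to a concrete statement, cf. Remark \ref{open}.

The paper is organized as follows. Section \ref{prelim} fixes the setting. Section \ref{symbol} computes the symbol of the derivative of the exponential map and describes where it degenerates. Section \ref{images} contains the estimates on the size of images. The main theorems are stated and proved in Section \ref{main}.

\section{Preliminaries}\label{prelim}

\subsection{Diffeomorphism groups and exponential maps}
Let $\T^n=\R^n/2\pi\Z^n$ with its volume normalized to one, and let $\Delta$ be the non-negative Laplacian. The little H\"older space $c^\sigma$ is the closure of the smooth functions in the H\"older space $C^\sigma$. We treat three settings together. Each consists of an equation, a scale of spaces $B^\sigma$ and an exponent $s$.
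\begin{itemize}
\item[(H)] The Euler equations on $\T^3$, with $B^\sigma=c^\sigma$ and $s>2$ not an integer.
\item[(E)] The Euler equations on $\T^3$, with $B^\sigma=H^\sigma$ and $s>7/2$.
\item[(S)] The SQG equation $\partial_t\theta+u\cdot\nabla\theta=0$, $u=\symp\Delta^{-1/2}\theta$ on $\T^2$, with $B^\sigma=H^\sigma$ and $s>7/2$.
\end{itemize}
We use only the two levels $\sigma=s$ and $\sigma=s-1$. In every setting $B^{s-1}$ is a Banach algebra contained in $C^1$, and the inclusion $B^s\subset B^{s-1}$ is compact. The norm of $B^\sigma$ is written $\norm{\cdot}_\sigma$. In the Sobolev case $\norm{f}_\sigma^2=\sum_k\max(1,|k|)^{2\sigma}|\hat f(k)|^2$. In the H\"older case $\norm{f}_\sigma=\sup_j2^{j\sigma}\norm{\Delta_jf}_{L^\infty}$, where the $\Delta_j$ are the Littlewood--Paley projections.

Let $X^\sigma$ be the space of divergence-free fields in $B^\sigma$ with zero mean, and let $P$ be the $L^2$-orthogonal projection onto it. As in \cite{BHLM} we work with exact volume-preserving diffeomorphisms. On the torus these form the identity component $\D^\sigma$ of the group of volume-preserving diffeomorphisms $e+f$, where $e$ is the identity map and $f\in B^\sigma$ is periodic with zero mean. The Euler and SQG equations are the geodesic equations of the right-invariant $L^2$ and $\dot H^{-1/2}$ metrics on this group. We rely on the following standard facts, for which see \cite{EM,MY} in the case of the Euler equations and \cite{BHMP,MV,W} in the case of SQG.
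\begin{enumerate}
\item[(F1)] $\D^\sigma$ is a topological group and a smooth submanifold of $e+B^\sigma$, with $T_\eta\D^\sigma=\{v\circ\eta:v\in X^\sigma\}$. Its smooth elements are dense, and left translation by any of them is a diffeomorphism.
\item[(F2)] The initial velocities whose solutions exist for $0\le t\le1$ form an open star-shaped set $U^\sigma\subset X^\sigma$. The map $\exp:U^\sigma\to\D^\sigma$ is smooth, and $\gamma(t)=\exp(tu)$ is the flow with initial velocity $u$.
\item[(F3)] $U^s=U^{s-1}\cap X^s$, and smooth initial velocities have smooth flows.
\end{enumerate}
From now on $u$ denotes an \emph{initial} velocity. It is called conjugate if $u\in U^s$ and $d\exp(u):X^s\to T_{\exp u}\D^s$ is not invertible.

The map $\zeta\mapsto P(\zeta-e)$ has derivative $\Id$ at $e$. Hence it is a chart for $\D^{s-1}$ on a neighbourhood $\mathcal V$ of $e$, and a chart for $\D^s$ on an open neighbourhood $\mathcal W\subset\mathcal V\cap\D^s$ of $e$. For each smooth $\eta_0\in\D^s$ we obtain a chart
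\[
\Upsilon(\eta)=P(\eta_0^{-1}\circ\eta-e),\qquad\eta\in\eta_0\mathcal W .
\]
By (F1), countably many such charts cover $\D^s$. The formula for $\Upsilon$ makes sense on all of $\D^{s-1}$, so
\begin{equation}\label{defF}
F=\Upsilon\circ\exp:U^{s-1}\to X^{s-1}
\end{equation}
is a smooth map which takes $U^s$ into $X^s$.

\subsection{Operators of order zero}
Put $\Sigma=\T^n\times\mathbb S^{n-1}$, with normalized measure. A \emph{symbol} is a matrix-valued function $p(x,\xi)$ on $\Sigma$ such that $\xi\mapsto p(\cdot,\xi)$ is a smooth map into $B^{s-1}$. The symbols form a Fr\'echet algebra in which the smooth functions on $\Sigma$ are dense. Writing $\hat k=k/|k|$, we set
\[
\Op(p)f=\sum_{k\neq0}p(x,\hat k)\hat f(k)e^{ik\cdot x}.
\]
Real spaces are complexified when necessary. If $\pi(\xi)$ is the orthogonal projection onto $V_\xi=\{y\in\C^n:y\cdot\xi=0\}$, then $P=\Op(\pi)$. A symbol with $p=\pi p\pi$ is regarded as an operator on $V_\xi$, and its inverse is taken there.

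\begin{lemma}\label{calculus}
The map $\Op$ is continuous from symbols to bounded operators on $B^{s-1}$, and $\Op(p)\Op(q)-\Op(pq)$ is compact. A classical pseudodifferential operator of order zero with principal symbol $p$ differs from $\Op(p)$ by a compact operator. Moreover:
\begin{enumerate}[(i)]
\item In the Sobolev case, let $\Pi_N$ be the projection onto frequencies $|k|>N$. Then
\[\limsup_{N\to\infty}\norm{\Pi_N\Op(p)}\le\sup_\Sigma|p|.\]
\item In the H\"older case, fix $k\in\Z^n\setminus\{0\}$ and a smooth $\chi:\T^n\to\C^n$, and define functionals on $c^{s-1}$ by
\[
\lambda_N(g)=|Nk|^{s-1}\int_{\T^n}\ip{g,\chi}\,e^{-iNk\cdot x}\,dx .
\]
Then $\lambda_N\to0$ uniformly on compact sets, and with $C_0$ depending only on $s$,
\[
\limsup_{N\to\infty}\norm{\lambda_N}\le C_0\norm{\chi}_{L^1},\qquad
\limsup_{N\to\infty}\norm{\lambda_N\circ\Op(p)}\le C_0\norm{p(\cdot,\hat k)^*\chi}_{L^1}.
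\]
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding in spherical harmonics writes $\Op(p)$ as a rapidly convergent sum of Fourier multipliers followed by multiplications. This gives continuity. It then suffices to prove the remaining statements for smooth symbols. For these, the compactness statements and (i) belong to the classical calculus, cf. \cite{taylor}.

For (ii), note that the Littlewood--Paley pieces of $\chi e^{iNk\cdot x}$ decay faster than any power of $N$, except for a bounded number of pieces of frequency comparable to $|Nk|$. This is uniform for $\chi$ in a bounded subset of $C^\infty$, and it gives the first bound. Since $\lambda_N(g)\to0$ for smooth $g$, which are dense in $c^{s-1}$, the functionals tend to zero uniformly on compact sets. The second bound follows from the first and the expansion
\[
\Op(p)^*\big(\chi e^{iNk\cdot x}\big)=\big(p(\cdot,\hat k)^*\chi+N^{-1}r_N\big)e^{iNk\cdot x},
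\]
in which $r_N$ is bounded in $C^\infty$.
\end{proof}

\subsection{Thin and negligible sets}\label{thin}
We call a closed set $Z\subset X^s$ \emph{thin} if for every $\varepsilon>0$ there is a centred Gaussian random trigonometric polynomial $W\in X^s$ such that
\begin{equation}\label{thindef}
\E\norm{W}_s\le\varepsilon\qquad\text{and}\qquad\Prob(y+W\in Z)\le\varepsilon\quad\text{for all }y\in X^s.
\end{equation}
We call a set $Z\subset\D^s$ \emph{negligible} if, in each of the charts above, $\Upsilon(Z\cap\eta_0\mathcal W)$ is contained in a countable union of thin sets.

\begin{lemma}\label{thinlemma}
A thin set is nowhere dense. Given countably many thin sets, there is a non-degenerate Gaussian measure on $X^s$ for which every translate of their union is a null set.
\end{lemma}

\begin{proof}
If $Z$ contained a ball of radius $\rho$ centred at $y$, then $\Prob(y+W\in Z)\ge1-\varepsilon/\rho$. This contradicts \eqref{thindef} for small $\varepsilon$.

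Given thin sets $Z_j$, choose independent $W_{jl}$ satisfying \eqref{thindef} for $Z_j$ with $\varepsilon=2^{-j-l}$. Let $W_0$ be a non-degenerate Gaussian vector independent of them. Then $G=W_0+\sum_{j,l}W_{jl}$ converges almost surely and is a non-degenerate Gaussian vector. Conditioning on all terms other than $W_{jl}$ gives $\Prob(y+G\in Z_j)\le2^{-j-l}$ for every $l$ and every $y$.
\end{proof}

In particular a negligible set is of first category in $\D^s$, and in each chart it is Haar null in the sense of Christensen \cite{chr}.

\section{The Symbol of the Exponential Map}\label{symbol}

\subsection{The derivative at high frequencies}
Let $u\in U^s$, $\gamma(t)=\exp(tu)$ and $\eta=\gamma(1)$. The matrix $D\eta$ has entries in the algebra $B^{s-1}$, and multiplication by it maps $X^{s-1}$ isomorphically onto $T_\eta\D^{s-1}$. Therefore
\[
\Phi(u)=D\eta^{-1}\,d\exp(u),
\]
where $D\eta^{-1}$ is the inverse matrix, is a bounded operator on $X^{s-1}$ depending continuously on $u\in U^s$.

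For $(x,\xi)\in\Sigma$ define operators $a(t)$ and $b$ on $V_\xi$ as follows. For the Euler equations,
\begin{equation}\label{abE}
a(t)=\pi\,D\gamma(t)^TD\gamma(t)\,\pi,\qquad b=\pi\,(Du-Du^T)\,\pi .
\end{equation}
For SQG, where $V_\xi$ is a line and $u=\symp\Delta^{-1/2}\theta_0$,
\begin{equation}\label{abS}
a(t)=|D\gamma(t)^{-T}\xi|,\qquad b=i\,\xi^\perp\cdot\nabla\theta_0 .
\end{equation}
In both cases $a(t)$ is positive definite, while $b$ is skew-Hermitian and independent of time. Let $\phi(t)$ solve
\begin{equation}\label{ode}
a(t)\dot\phi+b\,\phi=\Id,\qquad\phi(0)=0,
\end{equation}
and put $\phi_u=\phi(1)$. We may view \eqref{ode} as an equation in the algebra $B^{s-1}$ with the smooth parameter $\xi$. Hence $\phi_u$ is a symbol which depends continuously on $u\in U^s$.

\begin{proposition}\label{symbolprop}
For every $u\in U^s$, the operator $\Phi(u)P-\Op(\phi_u)$ is compact on $B^{s-1}$.
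\end{proposition}

\begin{proof}
Both terms are norm continuous in $u$, so we may assume that $u$ is smooth. Vary $u$ in a smooth direction $w$, and write the variation of the flow as $D\gamma(t)\,y(t)$. Then $y(0)=0$ and $y(1)=\Phi(u)w$. We claim that
\begin{equation}\label{jacobi}
\Lambda(t)\dot y+Ky=w,
\end{equation}
where $\Lambda(t)$ and $K$ are classical operators of order zero on $X^{s-1}$ with principal symbols $a(t)$ and $b$.

For the Euler equations, Weber's formula says that $m=D\gamma^T\dot\gamma$ differs from $u$ by a gradient. The variation of $m$ is
\[
D\gamma^TD\gamma\,\dot y+(Dm-Dm^T)y+\nabla(m\cdot y),
\]
and $Dm-Dm^T=Du-Du^T$. Applying $P$ gives \eqref{jacobi} with $\Lambda=P\,D\gamma^TD\gamma$ and $K=P(Du-Du^T)$.

For SQG write $y=\symp f$ and $w=\symp h$. The variation of the Eulerian velocity is $\gamma_*\dot y$, whose stream function is $\dot f\circ\gamma^{-1}$. Varying the identity $\theta(t)\circ\gamma(t)=\theta_0$ gives
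\[
\big(\Delta^{1/2}(\dot f\circ\gamma^{-1})\big)\circ\gamma+y\cdot\nabla\theta_0=\Delta^{1/2}h .
\]
Apply $\symp\Delta^{-1/2}$. The change of variables formula for principal symbols then yields \eqref{jacobi} and \eqref{abS}.

The operators $\Lambda(t)$ are elliptic and norm continuous in $t$, with $\Lambda(0)=\Id$. They are therefore Fredholm of index zero. They are also injective, since the inner product of $\Lambda(t)y$ with $y$ in the relevant metric is the squared length of $\gamma(t)_*y$. So they are invertible.

By Lemma \ref{calculus} and \eqref{ode}, the family $\Psi(t)=P\Op(\phi(t))$ satisfies $\Lambda\dot\Psi+K\Psi=\Id$ up to a norm continuous family of compact operators, and $\Psi(0)=0$. Duhamel's formula shows that $\Phi(u)-\Psi(1)$ is compact on $X^{s-1}$. Finally $P\Op(\phi_u)-\Op(\phi_u)$ is compact because $\pi\phi_u=\phi_u$.
\end{proof}

The next lemma turns this linear statement into information about the nonlinear map $F$ of \eqref{defF}.

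\begin{lemma}\label{quasi}
There are continuous maps $R_j:U^{s-1}\to B^{s-1}$ such that
\begin{equation}\label{key}
\partial_jF(u)=dF(u)\,\partial_ju+R_j(u)\qquad\text{for all }u\in U^s .
\end{equation}
For $u\in U^s$ the operator $dF(u)P-\Op(\sigma_u)$ is compact on $B^{s-1}$, where
\[\sigma_u=\pi\,D(\eta_0^{-1}\circ\exp u)\,\phi_u.\]
\end{lemma}

\begin{proof}
The map $\exp-\,e$ commutes with the translations $\tau_h$ of the torus. For $u\in X^s$ the map $h\mapsto\tau_hu$ is $C^1$ with values in $X^{s-1}$. Differentiating at $h=0$ gives $\partial_j\eta=e_j+d\exp(u)\partial_ju$, where $\eta=\exp u$ and $e_j$ is the $j$-th coordinate vector. The chain rule gives \eqref{key} with $R_j(u)=P\big((D(\eta_0^{-1})\circ\eta)\,e_j\big)$. It also gives $dF(u)=P\,D(\eta_0^{-1}\circ\eta)\,\Phi(u)$, so the second claim follows from Proposition \ref{symbolprop}.
\end{proof}

The important feature of \eqref{key} is that $dF(u)$ and $R_j(u)$ are continuous in the \emph{weaker} topology of $X^{s-1}$, in which bounded subsets of $X^s$ are precompact.

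\subsection{The threshold}
For $u\in U^{s-1}$ and $z=(x,\xi)\in\Sigma$ define
\begin{equation}\label{kappa}
\kappa_u(z)=\sup_{0\ne y\in H^1_0([0,1],V_\xi)}\ \frac{-\int_0^1\ip{by,\dot y}\,dt}{\int_0^1\ip{a\dot y,\dot y}\,dt},\qquad\kappa^*(u)=\max_\Sigma\kappa_u .
\end{equation}
The numerator is real because $b$ is skew-Hermitian and constant in time. Rapidly oscillating $y$ show that $\kappa_u\ge0$. The function $\kappa^*$ is continuous on $U^{s-1}$, since $a$ and $b$ depend continuously on $u$ in the uniform norm. If $\kappa=\kappa_u(z)>0$, the supremum is attained by compactness, and a maximizer satisfies
\begin{equation}\label{EL}
a\dot y+\kappa^{-1}by=w
\end{equation}
with $w$ constant. Here $w\neq0$, because $y(0)=0$ and $y\ne0$.

For SQG, the change of time $d\tau=dt/a$ and Wirtinger's inequality give the formula
\begin{equation}\label{kappaS}
\kappa_u(x,\xi)=\frac{|\xi^\perp\cdot\nabla\theta_0(x)|}{2\pi}\int_0^1\frac{dt}{|D\gamma(t,x)^{-T}\xi|}.
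\end{equation}

\begin{lemma}\label{threshold}
Let $u\in U^s$.
\begin{enumerate}[(i)]
\item The function $\kappa_u$ is Lipschitz on $\Sigma$ and vanishes somewhere.
\item If $\kappa_u(z)<1$, then $\phi_u(z)$ is invertible.
\item On $\{\kappa_u\ge1/2\}$, the least singular value of $\phi_u$ is at most $C|\kappa_u-1|$, where $C$ depends on $u$.
\item The function $t\mapsto\kappa^*(tu)$ is non-decreasing, and it is strictly increasing where it is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In local orthonormal frames of $V_\xi$, the coefficients $a$ and $b$ are $C^1$ in $z$, uniformly in $t$. So the quotients in \eqref{kappa} are uniformly Lipschitz. For SQG, $b=0$ when $\nabla\theta_0$ is a multiple of $\xi$. For the Euler equations $(Du-Du^T)y=\curl u\times y$, so $b=0$ when $\xi\cdot\curl u=0$.

(ii) Suppose $\phi_uw=0$ with $w\ne0$. Then $y=\phi(t)w$ is a non-zero element of $H^1_0$, and
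\[\int_0^1\ip{a\dot y+by,\dot y}\,dt=\int_0^1\ip{w,\dot y}\,dt=0.\]
Hence $\kappa_u(z)\ge1$.

(iii) By \eqref{EL}, the solution of \eqref{ode} with $b$ replaced by $b/\kappa$ is singular at time one. That solution is a locally Lipschitz function of $b$, and $|b/\kappa-b|\le2|b||\kappa-1|$.

(iv) After rescaling time, $\kappa_{tu}(z)$ is the supremum in \eqref{kappa} with the coefficients of $u$ and the interval $[0,t]$. Extension by zero shows that it is non-decreasing. If it had the same positive value at two times, the extension of a maximizer would again be a maximizer. It would then solve \eqref{EL} and vanish on an interval, which forces $w=0$. This is a contradiction.
\end{proof}

We call $\{\kappa^*=1\}$ the \emph{threshold}. By (iv) it meets each ray at most once. In the next lemma the norm of the inverse of a singular matrix is understood to be infinite.

\begin{lemma}\label{diverge}
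Let $u\in U^s$. Assume that $\kappa^*(u)>1$ in setting \emph{(E)}, or that $\kappa^*(u)\ge1$ in setting \emph{(S)}. Then $\int_\Sigma|\sigma_u^{-1}|^2=\infty$.
\end{lemma}

\begin{proof}
Put $f=\kappa_u-1$. The least singular value of $\sigma_u$ is at most a constant times that of $\phi_u$. By Lemma \ref{threshold}(iii), it is therefore enough to show that $1/f\notin L^2(\Sigma)$.

Suppose that $\kappa^*(u)>1$ and $1/f\in L^2$. Let $L$ be the Lipschitz constant of $f$. The gradients of $f/\sqrt{f^2+\delta^2}$ are bounded by $L/|f|$ and tend to zero almost everywhere as $\delta\to0$. So they tend to zero in $L^2$, and the sign of $f$ is almost everywhere constant on the connected manifold $\Sigma$. This is impossible, since $f$ is continuous and takes both signs.

It remains to treat $\kappa^*(u)=1$ in setting (S). As $s>7/2$ we have $H^{s-1}\subset C^{1,1/2}$. By \eqref{kappaS}, $f$ is of class $C^{1,1/2}$ near a point $z_0$ where it attains its maximum value $0$. Hence $|f(z)|\le C|z-z_0|^{3/2}$. Since $\dim\Sigma=3$, the function $f^{-2}$ is not integrable.
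\end{proof}

For the Euler equations $\kappa^*$ compares rotation with strain. Let $\omega(t)$ be the vorticity at time $t$ at the particle $\gamma(t,x)$. Let $S(t)$ be the symmetric part of the velocity gradient there, measured in the operator norm.

\begin{lemma}\label{turns}
In settings \emph{(H)} and \emph{(E)}, for every $u\in U^s$ and $x\in\T^3$,
\[
\int_0^1|\omega|\,dt\le2\pi e\,\kappa^*(u)\Big(1+3\int_0^1|S|\,dt\Big).
\]
If $S\equiv0$ along the trajectory, then $\kappa^*(u)\ge|\omega(0)|/2\pi$.
\end{lemma}

\begin{proof}
Let $[t_0,t_1]$ be an interval of length $T$ on which $\int|S|\,dt\le\rho$, and put $A=D\gamma(t_0,x)$. On this interval $|D\gamma(t,x)A^{-1}|\le e^{\rho}$. By Cauchy's formula, $\omega(t_0)=A\,\omega(0)$ and $|\omega(t)|\le e^\rho|\omega(t_0)|$. We may assume that $\omega(t_0)\ne0$.

Let $c(t)$ run once, at unit speed, around a circle through the origin in the plane orthogonal to $\omega(t_0)$. Put $y=A^{-1}c$ on $[t_0,t_1]$ and $y=0$ elsewhere. Then $y$ takes values in $V_\xi$, where $\xi$ is parallel to $A^T\omega(t_0)$. Since $\det A=1$,
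\[
\ip{by,\dot y}=\det(\omega(0),y,\dot y)=\det(\omega(t_0),c,\dot c).
\]
For the appropriate orientation, the numerator in \eqref{kappa} equals $|\omega(t_0)|T^2/2\pi$. The denominator is at most $e^{2\rho}T$. Therefore
\[
\int_{t_0}^{t_1}|\omega|\,dt\le e^\rho|\omega(t_0)|T\le2\pi e^{3\rho}\kappa^*(u).
\]
Taking $\rho=0$ gives the second claim. For the first, divide $[0,1]$ into at most $1+3\int_0^1|S|\,dt$ intervals with $\rho=1/3$.
\end{proof}

\section{Thinness of Images}\label{images}

Throughout this section $\eta_0$ is fixed and $F$ is given by \eqref{defF}.

\subsection{Below the threshold}
Here we adapt Smale's reduction \cite{smale}.

\begin{proposition}\label{below}
Let $A$ be the set of conjugate vectors $u$ with $\kappa^*(u)<1$ and $\exp u\in\eta_0\mathcal W$. Then $F(A)$ is contained in a countable union of thin sets.
\end{proposition}

\begin{proof}
Let $u\in A$. By Lemma \ref{threshold}, the symbols $\phi_{tu}$ are invertible for $0\le t\le1$. By Proposition \ref{symbolprop} and Lemma \ref{calculus}, the operators $\Phi(tu)$ form a continuous family of Fredholm operators on $X^{s-1}$. It starts at $\Id$, so $\Phi(u)$ has index zero.

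We claim that $\Phi(u)$ is not invertible on $X^{s-1}$. Suppose it were. Then $d\exp(u):X^{s-1}\to B^{s-1}$ would have a bounded left inverse $J$, and each $v\in T_{\exp u}\D^s$ would equal $d\exp(u)w$ for a unique $w\in X^{s-1}$. Translating gives $d\exp(\tau_hu)\tau_hw=\tau_hv$. So for small $h$,
\[
\tau_hw=\big(J\,d\exp(\tau_hu)\big)^{-1}J\,\tau_hv .
\]
The right side is a $C^1$ function of $h$ with values in $X^{s-1}$, whence $w\in X^s$. Thus $u$ would not be conjugate.

Since $\Upsilon$ is a chart for $\D^{s-1}$ near $\exp u$, the operator $dF(u)$ on $X^{s-1}$ is Fredholm of index zero and is not onto. Choose a finite-dimensional space $V\subset X^s$ of trigonometric polynomials with $\mathrm{ran}\,dF(u)+V=X^{s-1}$. The index and this equality persist on an open neighbourhood $O\subset U^{s-1}$ of $u$. For each $y\in X^s$, the set $O\cap F^{-1}(y+V)$ is then a smooth manifold of dimension $\dim V$. A point of it at which $dF$ is not onto is a critical point of the restriction of $F$, viewed as a map into $y+V$. By Sard's theorem, the critical values of $F|_O$ meet $y+V$ in a set of Lebesgue measure zero.

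Let $O'\subset O$ be a closed ball of $X^{s-1}$ centred at $u$. Let $C_R$ be the closure in $X^{s-1}$ of the set of $v\in A\cap O'$ with $\norm{v}_s\le R$. It is compact and consists of critical points of $F|_O$. Hence $F(C_R)\cap X^s$ is closed in $X^s$. It is thin, because \eqref{thindef} holds with probability zero for any sufficiently small non-degenerate Gaussian vector in $V$. Countably many balls $O'$ and radii $R$ exhaust $A$.
\end{proof}

\subsection{The H\"older case}

\begin{proposition}\label{holder}
In setting \emph{(H)}, let $C\subset U^s$ be bounded in $X^s$, and suppose that its closure in $X^{s-1}$ lies in $U^{s-1}$. If $\kappa^*\ge1$ on $C$, then the closure of $F(C)$ in $X^s$ is thin.
\end{proposition}

\begin{proof}
Let $\norm{u}_s\le R$ on $C$. Fix $\varepsilon>0$, and let $\delta>0$ be a number to be chosen in terms of $\varepsilon$ and $R$. Constants $C_1,C_2$ below depend only on $s$.

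\emph{Step 1: functionals which are small on the image.} The closure of $C$ in $X^{s-1}$ is compact. So $C$ is a finite union of sets $A_1,\dots,A_m$, with points $u_i\in A_i$, such that
\[
\norm{dF(u)-dF(u_i)}_{L(X^{s-1})}\le\delta\qquad\text{for }u\in A_i .
\]
By Lemma \ref{threshold}(i), $\kappa_{u_i}$ takes the value $1$. By Lemma \ref{threshold}(iii), the real symbol $\sigma_{u_i}$ is singular at that point. Rational directions are dense, so there are $x_i\in\T^3$, $k_i\in\Z^3\setminus\{0\}$ and a real unit vector $v_i\perp k_i$ with $|\sigma_{u_i}(x_i,\hat k_i)^Tv_i|<\delta$. Let $\chi_i\ge0$ be a Fej\'er kernel centred at $x_i$, of degree so high that
\[
\int\chi_i\,dx=1,\qquad\int\chi_i\,|\sigma_{u_i}(x,\hat k_i)^Tv_i|\,dx<\delta .
\]
Define continuous functionals on $X^s$ by
\[
\ell_{i,N}(f)=|Nk_i|^{s-1}\int\chi_i\,\ip{(\hat k_i\cdot\nabla)f,v_i}\,e^{-iNk_i\cdot x}\,dx .
\]
For $u\in A_i$ write \eqref{key} as
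\[
\partial_jF(u)=\big(dF(u)-dF(u_i)\big)\partial_ju+\Op(\sigma_{u_i})\partial_ju+g_j(u).
\]
By Lemma \ref{quasi}, $g_j(u)$ ranges over a precompact subset of $c^{s-1}$. Lemma \ref{calculus}(ii), applied with $\chi=\chi_iv_i$ to each of the three terms, shows that for all large $N$
\begin{equation}\label{small}
|\ell_{i,N}(f)|\le C_1\delta R\qquad\text{for all }f\in\overline{F(A_i)} .
\end{equation}

\emph{Step 2: the random perturbation.} The fields $f_{i,N}=|Nk_i|^{-s}\sin(Nk_i\cdot x)\,v_i$ belong to $X^s$, and $\ell_{i,N}(f_{i,N})=1/2$ for large $N$. Let $L\ge m$ be a large integer. Choose integers $N_{il}$, for $i\le m$ and $l\le L$, for which this identity and \eqref{small} hold. Choose them so far apart that the following also hold, where $f_{il}=f_{i,N_{il}}$ and $\ell_{il}=\ell_{i,N_{il}}$:
\[
\ell_{il}(f_{i'l'})=0\quad\text{if }(i,l)\ne(i',l'),\qquad
\Big\lVert\sum c_{il}f_{il}\Big\rVert_s\le C_2\max|c_{il}| .
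\]
The first condition can be arranged because the $\chi_i$ are trigonometric polynomials. The second holds once each Littlewood--Paley piece sees at most one of the $f_{il}$.

Let $g_{il}$ be independent standard Gaussian variables, and put
\[
W=\frac{\varepsilon}{3C_2\sqrt{\log L}}\sum_{i,l}g_{il}f_{il}.
\]
Since $\E\max|g_{il}|\le\sqrt{2\log(2mL)}\le3\sqrt{\log L}$, we have $\E\norm{W}_s\le\varepsilon$.

Now take $\delta=\varepsilon/(6C_1C_2R)$, and fix $y\in X^s$. If $y+W\in\overline{F(A_i)}$, then by \eqref{small} each of $g_{i1},\dots,g_{iL}$ lies in a deterministic interval of length $2\sqrt{\log L}$. For a single variable this has probability at most $\Prob(|g_{il}|\le\sqrt{\log L})$, which is at most $1-L^{-2/3}$ for large $L$. Hence
\[
\Prob\big(y+W\in\overline{F(C)}\big)\le m\,(1-L^{-2/3})^L\le m\,e^{-L^{1/3}} .
\]
As $m$ does not depend on $L$, this is at most $\varepsilon$ when $L$ is large.
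\end{proof}

\subsection{The Sobolev case}
In a Hilbert norm one cannot place a wave of full size in every direction at once. Instead we spread a single perturbation evenly over $\Sigma$ and use Lemma \ref{diverge}.

\begin{proposition}\label{sobolev}
In settings \emph{(E)} and \emph{(S)}, let $C\subset U^s$ be bounded in $X^s$ and compact in $X^{s-1}$. If $\int_\Sigma|\sigma_u^{-1}|^2=\infty$ for every $u\in C$, then $F(C)$ is thin.
\end{proposition}

\begin{proof}
The set $F(C)$ is compact in $X^{s-1}$, hence closed in $X^s$. Let $\norm{u}_s\le R$ on $C$, so that $\norm{\nabla u}_{s-1}\le R$. Fix $\varepsilon>0$.

\emph{Step 1: operators which are bounded on the image.} Let $u\in C$. The symbols $q_\delta=(\sigma_u\sigma_u^*+\delta^2)^{-1/2}$ on $V_\xi$ satisfy $|q_\delta\sigma_u|\le1$. By monotone convergence, $\int_\Sigma|q_\delta|^2\to\infty$ as $\delta\to0$. Approximating one of them uniformly, we find a smooth symbol $q=q\pi$ such that
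\begin{equation}\label{q}
\sup_\Sigma|q\sigma_u|\le2,\qquad\frac{\varepsilon^2}{n-1}\int_\Sigma|q|_{HS}^2\ge33R^2,
\end{equation}
where $|\cdot|_{HS}$ is the Hilbert--Schmidt norm. Let $O_u$ be a neighbourhood of $u$ in $U^{s-1}$ on which $\norm{\Op(q)(dF(v)-dF(u))}\le1$. Define
\[
T_Nf=\big(\Pi_N\Op(q)\,\partial_jf\big)_{j=1}^n .
\]
These operators map $X^s$ into the Hilbert space $(H^{s-1})^n$ and are bounded uniformly in $N$.

For $v\in C\cap O_u$, Lemmas \ref{quasi} and \ref{calculus} give
\[
\Op(q)\partial_jF(v)=\Op(q\sigma_u)\partial_jv+\Op(q)\big(dF(v)-dF(u)\big)\partial_jv+g_j(v),
\]
where $g_j(v)$ ranges over a precompact subset of $H^{s-1}$. The projections $\Pi_N$ tend to zero uniformly on such sets. By Lemma \ref{calculus}(i), for all large $N$,
\begin{equation}\label{bounded}
\norm{T_NF(v)}\le4R\qquad\text{for all }v\in C\cap O_u .
\end{equation}

\emph{Step 2: the random perturbation.} Let $Y_N\subset X^s$ be the space of fields with frequencies in $2N\le|k|\le3N$, and let $d_N$ be its dimension. Let $W_N$ be $\varepsilon d_N^{-1/2}$ times the standard Gaussian vector of $Y_N$ for the $H^s$ inner product. Then $\E\norm{W_N}_s\le\varepsilon$. Note that $W_N$ does not depend on $u$.

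The complexification of $Y_N$ has an orthonormal basis of fields $|k|^{-s}w\,e^{ik\cdot x}$, where $w$ runs over an orthonormal basis of $V_{\hat k}$. Since $q$ is smooth, the image of such a field under $T_N$ has squared norm $\int|q(x,\hat k)w|^2dx+O(1/N)$. Averaging over the basis produces a Riemann sum, and so
\[
\lim_{N\to\infty}\E\norm{T_NW_N}^2=\frac{\varepsilon^2}{n-1}\int_\Sigma|q|_{HS}^2 .
\]
Fix $y\in X^s$, and put $G=T_N(y+W_N)$ and $\mu=\E\norm{G}^2$. By \eqref{q}, for large $N$ and every $y$,
\[\mu\ge\E\norm{T_NW_N}^2\ge32R^2.\]
The covariance of $G$ has operator norm at most $\beta_N=\varepsilon^2\norm{T_N}^2/d_N$, which tends to zero. The Gaussian Poincar\'e inequality gives $\mathrm{Var}\norm{G}^2\le4\beta_N\mu$. By \eqref{bounded} and Chebyshev's inequality,
\[
\Prob\big(y+W_N\in F(C\cap O_u)\big)\le\Prob\big(\norm{G}^2\le\mu/2\big)\le\frac{16\beta_N}{\mu}\le\frac{\beta_N}{2R^2}.
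\]
This tends to zero uniformly in $y$. Finitely many of the sets $O_u$ cover $C$, so \eqref{thindef} holds with $W=W_N$ for large $N$.
\end{proof}

\section{Negligibility of Conjugate Loci}\label{main}

We can now state the main results. The first concerns three-dimensional ideal fluids.

\begin{theorem}\label{thmH}
Let $s>2$ be a non-integer. The conjugate locus of the $L^2$ exponential map on the group of exact volume-preserving diffeomorphisms of $\T^3$ of class $c^s$ is negligible.
\end{theorem}

For the surface quasi-geostrophic equation we have

\begin{theorem}\label{thmS}
Let $s>7/2$. The conjugate locus of the $\dot H^{-1/2}$ exponential map on the group of exact volume-preserving diffeomorphisms of $\T^2$ of class $H^s$ is negligible.
\end{theorem}

The Sobolev version of Theorem \ref{thmH} leaves out the threshold.

\begin{theorem}\label{thmE}
Let $s>7/2$, and consider the $L^2$ exponential map on the group of exact volume-preserving diffeomorphisms of $\T^3$ of class $H^s$. The image of the set of conjugate vectors with $\kappa^*\ne1$ is negligible. Each ray contains at most one vector with $\kappa^*=1$.
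\end{theorem}

\begin{proof}[Proof of Theorems \ref{thmH}, \ref{thmS} and \ref{thmE}]
Fix a chart. Conjugate vectors with $\kappa^*<1$ are covered by Proposition \ref{below}. Put
\[
\mathcal N=\{u\in U^{s-1}:\kappa^*(u)\ge1\}\ \text{ in (H) and (S)},\qquad
\mathcal N=\{u\in U^{s-1}:\kappa^*(u)>1\}\ \text{ in (E)}.
\]
The function $\kappa^*$ is continuous on the open set $U^{s-1}$. So $\mathcal N$ is a countable union of closed subsets of $X^{s-1}$. Intersecting these with closed balls of $X^s$, we write $\mathcal N\cap U^s$ as a countable union of sets $C$.

In (H) each $C$ satisfies the hypotheses of Proposition \ref{holder}. In (E) and (S), closed balls of $X^s$ are compact in $X^{s-1}$, so by Lemma \ref{diverge} each $C$ satisfies the hypotheses of Proposition \ref{sobolev}. In every case we conclude that
\begin{equation}\label{crush}
\exp(\mathcal N\cap U^s)\ \text{ is negligible.}
\end{equation}
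The last sentence of Theorem \ref{thmE} is Lemma \ref{threshold}(iv).
\end{proof}

In contrast with the two-dimensional results of \cite{BHLM}, the singular set itself is not small in these settings.

\begin{theorem}\label{thmN}
In each of the settings \emph{(H)}, \emph{(E)} and \emph{(S)}, the set $\{u\in U^s:\kappa^*(u)>1\}$ is open and non-empty, and its image under $\exp$ is negligible. Each of its points has a neighbourhood in $X^s$ whose image is nowhere dense. Every $u\in U^s$ with $\kappa^*(u)\ge1$ is conjugate.
\end{theorem}

\begin{proof}
The set is open by continuity, and its image is negligible by \eqref{crush}.

To see that it is non-empty for the Euler equations, take a smooth steady circular flow supported in a solid cylinder in $\T^3$. Let it rotate rigidly with angular velocity $\Omega>\pi$ near the axis. There $S=0$ and $|\omega|=2\Omega$, so $\kappa^*>1$ by Lemma \ref{turns}. For SQG take the steady solution $\theta_0=c\cos x_1$ with $c>2\pi$. On the line $x_1=\pi/2$ we have $D\gamma=\Id$, and \eqref{kappaS} gives $\kappa^*\ge c/2\pi>1$.

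Let $\kappa^*(u)>1$, and choose a chart around $\exp u$. A small closed ball of $X^s$ centred at $u$ is mapped into this chart and satisfies the hypotheses of Proposition \ref{holder} or Proposition \ref{sobolev}. Its image is therefore nowhere dense. By the inverse function theorem, $u$ must be conjugate. Finally, a vector with $\kappa^*=1$ is a limit of vectors with $\kappa^*>1$ by Lemma \ref{threshold}(iv), and the singular set is closed in $U^s$.
\end{proof}

In particular, if $\kappa^*(u)>1$, then there are smooth configurations arbitrarily close to $\exp u$ in $\D^s$ which are not reached by any initial velocity near $u$. For typical targets we obtain the following description of all solutions of the two-point problem.

\begin{corollary}\label{cor}
In each setting there is a negligible set $Z\subset\D^s$ such that the following holds for every $\eta\notin Z$.
\begin{enumerate}[(i)]
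\item In \emph{(H)} and \emph{(S)} the set $\exp^{-1}(\eta)$ is at most countable. At each of its points $\kappa^*<1$ and $\exp$ is a local diffeomorphism.
\item In \emph{(E)} the same is true of $\exp^{-1}(\eta)\setminus\{\kappa^*=1\}$.
\item In \emph{(H)} and \emph{(E)}, every Euler flow reaching $\eta$ at time one satisfies
\[
\int_0^1|\omega|\,dt\le2\pi e\Big(1+3\int_0^1|S|\,dt\Big)
\]
along every particle path.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $Z$ be the negligible set of Theorem \ref{thmH}, \ref{thmS} or \ref{thmE}. The points in (i) and (ii) are not conjugate, so they satisfy $\kappa^*<1$ by Theorem \ref{thmN}. By the inverse function theorem they are isolated in $\exp^{-1}(\eta)$. Since $X^s$ is separable, there are at most countably many of them. In all cases $\kappa^*\le1$ on $\exp^{-1}(\eta)$, and (iii) follows from Lemma \ref{turns}.
\end{proof}

\begin{remark}\label{open}
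Two questions are left open. First, we do not know whether the image of the threshold is negligible in setting (E). There $\dim\Sigma=5$, so a symbol which degenerates quadratically at a single point can have a square-integrable inverse, and Proposition \ref{sobolev} does not apply. Second, by \eqref{crush}, the exponential map can be surjective only if it maps the star-shaped set $\{\kappa^*\le1\}$ onto the complement of a negligible set. To disprove surjectivity it would therefore suffice to find one open set of configurations which is missed by these flows. We have not been able to do so.
\end{remark}

\end{document}
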